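\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Opens}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Down}{{\Downarrow}}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\caus}{\preccurlyeq}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\OrdTop}{\mathbf{OrdTop}}
\newcommand{\OrdLoc}{\mathbf{OrdLoc}}
\newcommand{\ord}{\mathrm{Ord}}
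\newcommand{\OC}{\mathrm{OC}}
\newcommand{\OH}{\mathrm{OH}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\loc}{Loc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Full Extent of Ordered Stone Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the adjunction of Heunen and van der Schaaf between ordered spaces and ordered locales extends. It has a largest extension, which we identify. Its axiom on points can be replaced by point-free laws on all countably presented frames, but not in general. For preorders internal to the category of locales we prove the conjectured adjunction with \emph{all} ordered spaces, and we characterise its fixed points. A Polish ordered space is a fixed point exactly when its order is an intersection of $G_\delta$ preorders.

As an application, a spacetime is recovered from its localic causal order if and only if all its recurrent lightlike lines are closed. This includes every weakly distinguishing spacetime.
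\end{abstract}

\section{Introduction}

The subject of this paper is the adjunction
\begin{equation}\label{eq:old}
\loc:\ \OrdTop^\bullet_\OC\ \rightleftarrows\ \OrdLoc^\bullet\ :\pt
\end{equation}
of \cite[Theorem~6.3]{HS24}, which is the main theorem of van der Schaaf's thesis \cite[\S5.4]{Sch24}. It lifts Stone duality to preordered spaces under three restrictions:
\begin{itemize}[itemsep=0pt]
\item the spaces have \emph{open cones};
\item the spaces have \emph{enough points};
\item the ordered locales satisfy an axiom $(\bullet)$ that refers to their points.
\end{itemize}
The thesis leaves open whether $\pt(X)$ always has open cones, and whether the last two restrictions can be avoided \cite[\S\S5.3, 9.7]{Sch24}. It also proposes an unrestricted adjunction with the category $\ord(\Loc)$ of preorders internal to $\Loc$, conditional on a conjecture \cite[\S D.5]{Sch24}. There is a physical reason to want a larger duality: already Minkowski space with a point removed is not a fixed point of~\eqref{eq:old}.

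\subsection{Main results}
We settle these questions as follows.
\begin{enumerate}[label=$\star$]
\item \emph{The largest adjunction} (Theorem~\ref{thm:largest}). The adjunction \eqref{eq:old} extends to all ordered spaces in which each open set lies in a least open upset and a least open downset. ``Enough points'' is dropped, and the other two restrictions are strictly weakened. No larger full subcategories of $\OrdTop$ and $\OrdLoc$ admit an extension, whatever functors are used.

\item \emph{The axiom on points} (Theorem~\ref{thm:baire}). On a first countable Hausdorff space, the point-free cone laws of \cite{Sch24} imply $(\bullet)$ if and only if every closed subspace is Baire. They also imply it on every countably presented frame.

\item \emph{The unrestricted adjunction} (Theorems~\ref{thm:internal} and~\ref{thm:fixed}). There is an idempotent adjunction $\OrdTop\rightleftarrows\ord(\Loc)$, although the conjecture from which it was to be derived is false. We characterise its fixed points among all ordered spaces. They include those of~\eqref{eq:old}.

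\item \emph{Spacetimes} (Theorem~\ref{thm:spacetimes}). A smooth spacetime is such a fixed point if and only if every recurrent lightlike line is closed.
\end{enumerate}

\subsection{Comparison with other approaches}
Goubault-Larrecq \cite{Gou26} obtains an adjunction for all preordered spaces with a different dual category. His \emph{ad-frames} pair a frame with a completely distributive lattice, which for a space is the lattice of all its upsets. Here we keep the two localic categories proposed in \cite{Sch24}. Van der Schaaf \cite{Sch26a} relates localic relations with open cones to \emph{conic frames}, and applies this to Esakia duality in \cite{Sch26b}. Those adjunctions have point-free objects on both sides, while our concern is the passage to points.

Several of our tools are borrowed. The existence of the unrestricted adjunction is a short formal argument of the kind behind Wyler's taut lift theorem \cite{Wyl71}; the work lies in finding its fixed points. The use of Baire category to produce points of locales follows Heckmann \cite{Hec15}; see \cite{Che20} for the wider connection with descriptive set theory. Countable approximations are due to Kueker \cite{Kue77}. Invariant sets of lightlike lines were used by Minguzzi \cite{Min08} to study imprisonment.

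\subsection{Outline}
Section~\ref{sec:recap} fixes notation. Sections~\ref{sec:largest} and~\ref{sec:baire} concern ordered locales in the original sense. Section~\ref{sec:internal} treats internal preorders, and Section~\ref{sec:spacetimes} applies them to spacetimes. We work classically, with the axiom of choice.

\section{Recap of ordered spaces and ordered locales}\label{sec:recap}

An \emph{ordered space} is a topological space with an arbitrary preorder. With continuous monotone maps these form $\OrdTop$. An ordered space has \emph{open cones} if $\up U$ and $\down U$ are open for all open $U$. It has \emph{enough points} if $S\to\pt\loc(S)$ is surjective. The spaces with both properties form $\OrdTop^\bullet_\OC$. An ordered space is \emph{$T_0$-ordered} if $x\not\leq y$ implies $y\notin\up U$ for some open $U\ni x$, or $x\notin\down V$ for some open $V\ni y$.

An \emph{ordered locale} is a locale $X$ with a preorder $\trianglelefteq$ on $\Opens X$ whose graph is closed under joins. Its \emph{cones} are the closure operators
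\[
\Up U=\bigvee\{V:U\trianglelefteq V\},\qquad \Down U=\bigvee\{V:V\trianglelefteq U\}.
\]
We call their fixed opens \emph{futures} and \emph{pasts}, respectively. We use the following facts from \cite[Chapters~4 and~5]{Sch24}.
\begin{enumerate}[label=(\roman*)]
\item Any two closure operators on $\Opens X$ are the cones of an ordered locale: put $U\trianglelefteq V$ iff $U\sqleq\Down V$ and $V\sqleq\Up U$.
\item The morphisms of $\OrdLoc$, called \emph{monotone}, are the maps $f$ for which $f^{-1}$ preserves futures and preserves pasts. In particular, the cones determine an ordered locale up to isomorphism.
\item In $\pt(X)$ we have $x\leq y$ iff, for all $U,V\in\Opens X$,
\[
x\in\pt(U)\Rightarrow y\in\pt(\Up U)\qquad\text{and}\qquad y\in\pt(V)\Rightarrow x\in\pt(\Down V).
\]
Equivalently, each future containing $x$ contains $y$, and each past containing $y$ contains $x$.
\item The full subcategory $\OrdLoc^\bullet$ is described by
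\[
\up\pt(U)=\pt(\Up U)\qquad\text{and}\qquad\down\pt(U)=\pt(\Down U).\tag{$\bullet$}
\]
The inclusions from left to right always hold.
\item In \eqref{eq:old} the cones of $\loc(S)$ are $\up$ and $\down$. The adjunction restricts to an equivalence between sober $T_0$-ordered spaces with open cones and spatial ordered locales with $(\bullet)$.
\end{enumerate}

For a set $I$, let $\PP(I)$ be its powerset, with basic opens $[a]=\{p:a\subseteq p\}$ for finite $a\subseteq I$. A point $p$ of a space \emph{satisfies} a pair of opens $(U,V)$ if $p\in U$ implies $p\in V$. A subset is $\Pi^0_2$ if it is the set of points satisfying some countable family of such pairs. In a metrisable space this means $G_\delta$.

A space is \emph{quasi-Polish} if it is homeomorphic to a $\Pi^0_2$ subspace of $\PP(\mathbb N)$. By \cite{deB13}, these spaces include the Polish spaces, are sober, and are \emph{completely Baire}: every closed subspace is a Baire space. Moreover, a subspace of a quasi-Polish space is quasi-Polish iff it is $\Pi^0_2$. By \cite{Hec15}, their topologies are, up to isomorphism, exactly the countably presented frames.

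\section{The largest adjunction with ordered locales}\label{sec:largest}

The open cone condition arises in \cite{Sch24} because $\loc(S)$ is given the Egli-Milner order. In this section we allow any order, and find what is needed for an adjunction to exist at all.

\begin{definition}
An ordered space $S$ has \emph{open hulls} if every open $U$ lies in a least open upset $\Up U$ and in a least open downset $\Down U$. We then order $\loc(S)$ using these two closure operators. Write $\OrdTop_\OH$ for the full subcategory of such spaces, and $\OrdLoc_\OH$ for that of the ordered locales $X$ such that $\pt(X)$ has open hulls.
\end{definition}

The futures and pasts of $\loc(S)$ are the open upsets and open downsets, so $\loc$ is a functor. Open cones imply open hulls, and then $\loc(S)$ has its old meaning. Hence $\OrdTop^\bullet_\OC\subseteq\OrdTop_\OH$ and $\OrdLoc^\bullet\subseteq\OrdLoc_\OH$.

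\begin{lemma}\label{lem:transpose}
Let $S$ have open hulls and let $X$ be any ordered locale. A map $f\colon\loc(S)\to X$ is monotone iff its transpose $g\colon S\to\pt(X)$ is monotone.
\end{lemma}
\begin{proof}
We have $g^{-1}(\pt(U))=f^{-1}(U)$. By (ii) and (iii), both conditions say that this set is an upset when $U$ is a future, and a downset when $U$ is a past.
\end{proof}

\begin{lemma}\label{lem:stable}
If $S$ has open hulls, then so does $\pt\loc(S)$.
\end{lemma}
\begin{proof}
The map $U\mapsto\pt(U)$ is an isomorphism between the two topologies. It sends upsets to upsets by (iii). Its inverse is the preimage map of the unit $S\to\pt\loc(S)$, which is monotone by Lemma~\ref{lem:transpose}, so the inverse preserves upsets too. The same holds for downsets.
\end{proof}

\begin{theorem}\label{thm:largest}
The adjunction \eqref{eq:old} extends to an adjunction
\[
\loc:\ \OrdTop_\OH\ \rightleftarrows\ \OrdLoc_\OH\ :\pt.
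\]
This is the largest extension. Precisely, let $L\colon\mathbf A\rightleftarrows\mathbf B:P$ be an adjunction $L\dashv P$ between full subcategories
\[
\OrdTop^\bullet_\OC\subseteq\mathbf A\subseteq\OrdTop,\qquad \OrdLoc^\bullet\subseteq\mathbf B\subseteq\OrdLoc,
\]
whose functors extend those of \eqref{eq:old}. Then $\mathbf A\subseteq\OrdTop_\OH$, $\mathbf B\subseteq\OrdLoc_\OH$, $L\cong\loc$ and $P\cong\pt$.
\end{theorem}
\begin{proof}
Existence follows from Lemmas~\ref{lem:transpose} and~\ref{lem:stable}. For maximality, take $S\in\mathbf A$. By (v) there is a bijection
\begin{equation}\label{eq:test}
\OrdLoc(LS,\loc(T))\cong\OrdTop(S,T),
\end{equation}
natural in $S$ and in the sober $T_0$-ordered spaces $T$ with open cones. Let $\Sigma=\{0,1\}$ be Sierpi\'nski space, with $\{1\}$ open. Write $\Sigma_0$, $\Sigma_+$ and $\Sigma_-$ for $\Sigma$ with the total relation, with $0<1$, and with $1<0$. All three may serve as $T$.

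There is a map $S\to\Sigma_0$, and hence a monotone map $LS\to\loc(\Sigma_0)$. So the bottom of $\Opens LS$ is both a future and a past. It follows that for $T=\Sigma_0,\Sigma_+,\Sigma_-$ the left side of \eqref{eq:test} consists of the opens, the futures and the pasts of $LS$, respectively. The right side consists of the opens, the open upsets and the open downsets of $S$. By naturality along $\Sigma_\pm\to\Sigma_0$, we get a bijection $\Opens LS\cong\Opens S$ that matches futures with open upsets and pasts with open downsets.

Next take $T=\{(0,0),(0,1),(1,1)\}\subseteq\Sigma^2$ with the total relation. Both sides of \eqref{eq:test} are now the pairs of opens $U\sqleq V$. Naturality along the two projections $T\to\Sigma_0$ shows that our bijection is an order isomorphism. Hence $S$ has open hulls, and $LS\cong\loc(S)$ naturally.

Now take $X\in\mathbf B$. Using Lemma~\ref{lem:transpose} we obtain
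\[
\OrdTop(T,PX)\cong\OrdLoc(\loc(T),X)\cong\OrdTop(T,\pt(X)),
\]
naturally in $T\in\mathbf A$ and in $X$. By the Yoneda lemma this is composition with a natural map $k\colon PX\to\pt(X)$. Taking $T$ to be a point shows that $k$ is bijective. Taking the discrete two-element chain shows that $k^{-1}$ is monotone. Taking the sober space $\pt(X)$, ordered by equality, shows that $k^{-1}$ is continuous. Thus $\pt(X)\cong PX$, which has open hulls.
\end{proof}

Every finite ordered space has open hulls, but need not have open cones. The next example shows that the theorem also gains something for spaces with open cones. It answers both questions of \cite[\S5.3]{Sch24} negatively.

\begin{example}\label{ex:countable}
Enumerate $\mathbb Q=\{q_0,q_1,\dots\}$, with its usual topology, and give $\mathbb N$ the cofinite topology. Order $S=\mathbb Q\sqcup\mathbb N$ by letting $q_k<n$ iff $k\geq n$, with no other strict relations. For non-empty opens $U\subseteq\mathbb Q$ and $V\subseteq\mathbb N$ we have
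\[
\up U=U\cup\mathbb N,\qquad\down V=V\cup\{q_k:k\geq\min V\},
\]
so $S$ has open cones. The opens meeting $\mathbb N$ form a point $\omega$ of $\loc(S)$. No $q_k$ is below $\omega$, because $q_k\notin\down\{n:n>k\}$. So $\up\pt(\mathbb Q)$ contains $\mathbb N$ but not $\omega$, and is not open. Hence $\pt\loc(S)$ lacks open cones, and $\loc(S)\in\OrdLoc_\OH$ fails $(\bullet)$.
\end{example}

\begin{example}
Let $S=\{*\}\sqcup\mathbb R$, with $*<0$ as its only strict relation. There is no least open upset containing $\{*\}$. On $\Opens S$ put $\Up U=S$ if $*\in U$, put $\Down U=U\cup\{*\}$ if $0\in U$, and let each operator fix all other opens. By (iii), the resulting ordered locale has $S$ as its ordered space of points. So by Theorem~\ref{thm:largest}, no extension of \eqref{eq:old} includes all of $\OrdTop$, and none includes all of $\OrdLoc$.
\end{example}

\section{The axiom on points}\label{sec:baire}

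We now ask when $(\bullet)$ follows from laws that do not mention points.

\begin{definition}
An ordered locale is \emph{conic} if its cones preserve all joins and satisfy
\[
\Up U\wedge V\sqleq\Up(U\wedge\Down V),\qquad U\wedge\Down V\sqleq\Down(\Up U\wedge V).\tag{F}
\]
\end{definition}

Up to isomorphism these are the parallel ordered locales with join-preserving cones of \cite{Sch24}. The name follows \cite{Sch26a}. Every space with open cones gives a conic locale, so by Example~\ref{ex:countable} these laws do not imply $(\bullet)$ in general.

\begin{proposition}\label{prop:baire}
Let $S$ be a sober, first countable, completely Baire space. An ordered locale with frame $\Opens S$ satisfies $(\bullet)$ iff it is conic.
\end{proposition}
\begin{proof}
Identify the points of the locale with $S$. Under $(\bullet)$ the cones are $\up$ and $\down$, which preserve unions and satisfy (F).

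Conversely, let $y\in\Up U$. Let $C$ be the complement of the union of all opens $W$ with $y\notin\Up W$. Since $\Up$ preserves joins, an open $W$ meets $C$ iff $y\in\Up W$. If $W$ meets $C$ and $V\ni y$ is open, then $y\in\Up(W\cap\Down V)$ by (F). Hence $C\cap\Down V$ is dense in $C$. Let $(V_n)$ be a countable base of open neighbourhoods of $y$. As $U$ meets the Baire space $C$, there is a point
\[
x\in U\cap C\cap\bigcap_n\Down V_n.
\]
By (iii) we have $x\leq y$. Thus $\Up U\subseteq\up U$. The argument for $\Down$ is symmetric.
\end{proof}

Together with (v) this gives a duality whose localic side is free of points.

\begin{corollary}
The category of conic ordered locales with countably presented frame is equivalent to the category of quasi-Polish $T_0$-ordered spaces with open cones.
\end{corollary}

The Baire hypothesis turns out to be necessary as well.

\begin{theorem}\label{thm:baire}
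Let $S$ be first countable and Hausdorff. Then every conic ordered locale with frame $\Opens S$ satisfies $(\bullet)$ if and only if $S$ is completely Baire.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:baire}. Suppose $C\subseteq S$ is closed and not Baire. There is then an open $O$ meeting $C$ such that $O\cap C$ is covered by closed sets $N_0\subseteq N_1\subseteq\dots\subseteq C$ that are nowhere dense in $C$. In particular $O\cap C$ has no isolated points. Choose $y\in O\cap C$, and disjoint opens $W\ni y$ and $G\subseteq O$ with $G\cap C\neq\varnothing$. Let $(V_n)$ be a decreasing base of open neighbourhoods of $y$, and put
\[
W_n=W\setminus\overline{V_n},\qquad G_n=G\setminus N_n.
\]
Since $S$ is Hausdorff, $\bigcup_nW_n=W\setminus\{y\}$. Define
\begin{align*}
\Down V&=V\cup\bigcup\{G_n:V\cap W_n\neq\varnothing\},\\
\Up U&=U\cup\bigcup\{W_n:U\cap G_n\neq\varnothing\}\cup
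\begin{cases}W&\text{if }U\cap G\cap C\neq\varnothing,\\ \varnothing&\text{otherwise.}\end{cases}
\end{align*}
Both operators are inflationary and preserve joins. They are idempotent because $G\cap W=\varnothing$.

To check (F), take $p\in U\cap\Down V$. If $p\in V$ there is nothing to prove. Otherwise $p\in G_n$ for some $n$ with $V\cap W_n\neq\varnothing$. Then $W_n\subseteq\Up U$, so $p\in G_n\subseteq\Down(\Up U\cap V)$. For $p\in\Up U\cap V$ the symmetric argument applies, except in the case where $p\in W$ and $U$ meets $G\cap C$. In that case $V$ meets some $W_n$, since $y$ is not isolated. So $G_n\subseteq\Down V$. As $N_n$ is nowhere dense in $C$, the set $U\cap\Down V$ still meets $G\cap C$. Hence $p\in W\subseteq\Up(U\cap\Down V)$, and the structure is conic.

Now $y\in\Up G$. Suppose that $x\leq y$ for some $x\in G$. Since $y\notin\Up(G\setminus C)$, we have $x\in C$, so $x\in N_k$ for some $k$. But $V_k$ meets $W_n$ only for $n>k$. Therefore $\Down(V_k\cap W)\subseteq W\cup G_k$ does not contain $x$, contradicting $x\leq y$. So $(\bullet)$ fails.
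\end{proof}

\begin{example}
Compactness cannot replace first countability. Let $W=2^{[0,1]}$ and $S=[0,1]\sqcup W$. Put $\Up U=U\cup W$ if $U$ meets $[0,1]$, and $\Up U=U$ otherwise. Put
\[
\Down V=V\cup\{t\in[0,1]:w(t)=1\text{ for some }w\in V\cap W\}.
\]
When $V$ meets $W$, the added set is cofinite in $[0,1]$, hence open and dense there. It follows as above that this structure is conic. The zero function lies in $\Up[0,1]$. But no $t\in[0,1]$ lies below it, because $t\notin\Down\{w:w(t)=0\}$.
\end{example}

\section{Internal preorders}\label{sec:internal}

By Theorem~\ref{thm:largest}, an extension to all ordered spaces needs a different localic category. We turn to the one proposed in \cite[Appendix~D]{Sch24}.

Write $f^*$ for pullback of sublocales along $f$. A sublocale $R\subseteq X\times X$ is \emph{reflexive} if it contains the diagonal, and \emph{transitive} if $\pi_{12}^*R\cap\pi_{23}^*R\subseteq\pi_{13}^*R$ in $X^3$. Equivalently, for every locale $Z$, the relation that $R$ induces on maps $Z\to X$ is reflexive, respectively transitive. Both properties are therefore stable under intersections and under pullback along $f\times f$. A \emph{localic preorder} has both. The category $\ord(\Loc)$ consists of locales with a localic preorder, and $f\colon(X,R)\to(Y,Q)$ is \emph{monotone} if $R\subseteq(f\times f)^*Q$.

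\subsection{The adjunction}
Let $\pt(X,R)$ be the space $\pt(X)$, with $x\leq y$ iff the point $(x,y)$ lies in $R$. For an ordered space $S$, let $R_S$ be the least localic preorder on $\loc(S)$ that contains the point $(x,y)$ whenever $x\leq y$.

A map out of a locale $\loc(T)$ factors through a sublocale as soon as each element of $T$ does, since equations between opens of $T$ can be tested on elements. So $R_S$ is the transitive closure of the sublocale induced by the graph of $\leq$, which is the construction of \cite[\S D.4]{Sch24}.

\begin{theorem}\label{thm:internal}
The functor $S\mapsto(\loc(S),R_S)$ is left adjoint to $\pt\colon\ord(\Loc)\to\OrdTop$. This adjunction lifts $\Top\rightleftarrows\Loc$ and is idempotent.
\end{theorem}
\begin{proof}
Let $f\colon\loc(S)\to X$ have transpose $g\colon S\to\pt(X)$, and let $R$ be a localic preorder on $X$. The pullback $(f\times f)^*R$ is a localic preorder. It therefore contains $R_S$ iff it contains every point $(x,y)$ with $x\leq y$, that is, iff $g$ is monotone. So the classical natural bijection restricts to monotone maps, giving both functoriality and the adjunction.

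If $S=\pt(X,R)$, the unit $\eta_S$ is a homeomorphism with inverse $\pt(\varepsilon_X)$. This inverse is monotone because the counit is. So $\eta_S$ is an isomorphism.
\end{proof}

\begin{remark}
The conjecture in \cite[\S D.5]{Sch24} includes the following assumption (A6): if $R\subseteq X\times X$ and $e\colon Q\to R$ is epic, then so is $Q\times_XQ\to R\times_XR$. This is false. Let $A$ and $B$ be the rationals and the irrationals in $(0,1)$. Take $X=\mathbb R$, the subspace $R=(\{-1\}\times A)\cup(B\times\{2\})$, and its discrete underlying set $Q$. No two elements of $R$ are composable, so $Q\times_XQ$ is empty. But $R\times_XR$ receives a map from the intersection of the dense sublocales $A$ and $B$ of $(0,1)$, which is not empty.
\end{remark}

\subsection{Fixed points}
Call an ordered space \emph{order-sober} if its unit in Theorem~\ref{thm:internal} is an isomorphism. Equivalently, it is isomorphic to some $\pt(X,R)$. The adjunction restricts to an equivalence between these spaces and the pairs $(X,R)$ in which $X$ is spatial and $R$ is the least localic preorder containing the points of $R$. Sobriety is not sufficient, because localic transitivity can force new pairs of points to be related. We now give a point-set criterion.

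A property holds for \emph{almost all} countable subsets $m$ of a set $\Omega$ if there is a function $F$, from finite to countable subsets of $\Omega$, such that the property holds for every countable $m$ closed under $F$. Every countable set extends to such an $m$. The notion is stable under countable conjunctions, and almost all $m$ contain any given countable set.

We also use the \emph{diagonal rule}: if for each finite $a$ a property $\Phi_a$ holds for almost all $m$, then almost all $m$ satisfy $\Phi_a$ for all finite $a\subseteq m$. To see this, take $F(b)=\bigcup_{a,c\subseteq b}F_a(c)$. The same applies when $a$ is a pair or triple of finite sets.

Fix a sober ordered space $S$ and a base $I$ of its topology. Embed $S$ in $\PP(I)$ by $\hat x=\{U\in I:x\in U\}$.

\begin{definition}
A countable subset $m=S_m\sqcup I_m$ of $S\sqcup I$ is \emph{tame} if there is a transitive $\Pi^0_2$ relation $T_m\subseteq\PP(I_m)^2$ such that for all $x,y\in S_m$:
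\[
x\leq y\qquad\text{if and only if}\qquad(\hat x\cap I_m,\ \hat y\cap I_m)\in T_m.
\]
\end{definition}

The topology of $\PP(I)$ is the free frame on $I$. Hence $\PP(I)^n=\PP(I\times n)$ is the $n$-th power both in $\Top$ and in $\Loc$. For tuples we read finiteness, inclusion and intersection componentwise. Open sets are closed upwards under inclusion, and each member of an open set contains a finite member. Closed sets are closed downwards, so a closed $C$ meets $[a]$ iff $a\in C$. We regard $\PP(I_m)^n$ as a subspace of $\PP(I)^n$.

\begin{lemma}\label{lem:necessary}
If $S$ is order-sober, then almost all $m$ are tame. Moreover, for almost all $m$ the witness can be chosen so that, if $I_m=I$, it contains $(\hat x,\hat y)$ for all $x\leq y$ in $S$.
\end{lemma}
\begin{proof}
View $R=R_S$ as a transitive sublocale of $\PP(I)^2$. Let $\mathcal E$ be the set of pairs $(U,V)$ of opens such that $U\sqleq V$ after restriction to $R$. These inequalities present $R$. By order-sobriety, $x\leq y$ iff $(\hat x,\hat y)$ satisfies every member of $\mathcal E$. We shall select a countable part of $\mathcal E$ that still defines a transitive relation.

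\emph{Step 1: derivations of transitivity.} The sublocale $E=\pi_{12}^*R\cap\pi_{23}^*R$ of $\PP(I)^3$ is presented by the inequalities $\pi^{-1}U'\sqleq\pi^{-1}V'$, where $(U',V')\in\mathcal E$ and $\pi\in\{\pi_{12},\pi_{23}\}$. By \cite[\S III.11]{PP12}, an open $W$ is fixed by the nucleus of $E$ iff
\[
O\cap\pi^{-1}V'\subseteq W\quad\text{implies}\quad O\cap\pi^{-1}U'\subseteq W
\]
for all such inequalities and all opens $O$. Given $\sigma=(U,V)\in\mathcal E$, define a transfinite chain by $W^\sigma_0=\pi_{13}^{-1}V$, by unions at limits, and by
\[
W^\sigma_{\beta+1}=W^\sigma_\beta\cup\bigcup\{O\cap\pi^{-1}U':O\cap\pi^{-1}V'\subseteq W^\sigma_\beta\},
\]
with $O$, $\pi$ and $(U',V')$ ranging as before. Its eventual value is fixed by the nucleus and contains $\pi_{13}^{-1}V$. By transitivity $\pi_{13}^{-1}U\sqleq\pi_{13}^{-1}V$ holds on $E$, so the eventual value contains $\pi_{13}^{-1}U$.

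For each $\sigma$ and each finite $a\in W^\sigma_{\beta+1}\setminus W^\sigma_\beta$, choose $O$, $\pi$ and $w(\sigma,a)=(U',V')\in\mathcal E$ such that
\begin{equation}\label{eq:witness}
a\in O\cap\pi^{-1}U',\qquad O\cap\pi^{-1}V'\subseteq W^\sigma_\beta.
\end{equation}

\emph{Step 2: closing off.} Consider the following operations on $S\sqcup I\sqcup\mathcal E$, with all choices fixed in advance.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item From $\sigma$ and the elements of a finite triple $a$, produce $w(\sigma,a)$, if it is defined.
\item From $x\not\leq y$, produce a member of $\mathcal E$ that $(\hat x,\hat y)$ does not satisfy.
\item From $x$, $y$ and $(U,V)\in\mathcal E$, produce the elements of a finite $b\subseteq I$ such that each of $U,V$ containing $(\hat x,\hat y)$ also contains $(\hat x\cap b,\hat y\cap b)$.
\end{enumerate}
For finite $c\subseteq S\sqcup I$, let $F(c)$ be the part in $S\sqcup I$ of the closure of $c$ under these operations. The operations are finitary. So if $m$ is countable and closed under $F$, its closure is $m\sqcup\mathcal E_m$ for a countable $\mathcal E_m\subseteq\mathcal E$. Let $T_m$ be the $\Pi^0_2$ set of pairs in $\PP(I_m)^2$ that satisfy $\mathcal E_m$.

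By (c), for $x,y\in S_m$ the pairs $(\hat x,\hat y)$ and $(\hat x\cap I_m,\hat y\cap I_m)$ satisfy the same members of $\mathcal E_m$. With (b), this shows that $T_m$ induces $\leq$ on $S_m$. The last claim of the lemma holds because $\mathcal E_m\subseteq\mathcal E$.

\emph{Step 3: $T_m$ is transitive.} Let $e\in\PP(I_m)^3$ have $\pi_{12}e,\pi_{23}e\in T_m$. Take $\sigma=(U,V)\in\mathcal E_m$ with $\pi_{13}e\in U$. By Step 1 there is a least $\alpha$ with $e\in W^\sigma_\alpha$, and it is zero or a successor. Suppose $\alpha=\beta+1$. Choose a finite $a\subseteq e$ in $W^\sigma_\alpha$; then $a\notin W^\sigma_\beta$. With the data of \eqref{eq:witness} we have $e\in O$ and $\pi e\in U'$. By (a) we have $(U',V')\in\mathcal E_m$, so $\pi e\in V'$. This gives $e\in W^\sigma_\beta$, a contradiction. Hence $\alpha=0$, that is, $\pi_{13}e\in V$.
\end{proof}

For the converse we must assemble the relations $T_m$, which need not be compatible with each other, into one sublocale. It helps to describe sublocales by closed sets. Recall that sublocales correspond to sets of opens closed under meets and under each $O\to(-)$, and that images are computed by the right adjoint $f_*$ \cite[Chapter~III]{PP12}. Taking complements, for the locale of a space this reads as follows.
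\begin{itemize}[itemsep=0pt]
\item Sublocales correspond to families $\mathcal C$ of closed sets that are stable under closures of arbitrary unions, and under $C\mapsto\overline{C\cap O}$ for open $O$.
\item A continuous $f$ maps the sublocale $\mathcal D$ into $\mathcal C$ iff $\overline{f(D)}\in\mathcal C$ for all $D\in\mathcal D$.
\item A point $p$ lies in the sublocale $\mathcal C$ iff $\overline{\{p\}}\in\mathcal C$.
\end{itemize}

\begin{lemma}\label{lem:sufficient}
If almost all $m$ are tame, then $S$ is order-sober.
\end{lemma}
\begin{proof}
Choose a witness $T_m$ for each tame $m$. Write it as the set of points satisfying countably many pairs $(U_n,V_n)$ of opens of $\PP(I_m)^2$; these pairs depend on $m$. Let $\mathcal C$ consist of the closed $C\subseteq\PP(I)^2$ such that
\[
\text{for each finite }a\in C:\qquad T_m\cap C\cap[a]\neq\varnothing\quad\text{for almost all }m.
\]

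\emph{Step 1: $\mathcal C$ defines a sublocale $R$.} A finite member of $\overline{\bigcup_jC_j}$ belongs to some $C_j$, so $\mathcal C$ is stable under closures of unions. If $a\in\overline{C\cap O}$ is finite, there is a finite $b\in C$ with $[b]\subseteq[a]\cap O$. Applying the condition for $C$ to $b$ shows that $C\in\mathcal C$ implies $\overline{C\cap O}\in\mathcal C$.

\emph{Step 2: $R$ is transitive.} Let $D$ belong to the family of $\pi_{12}^*R\cap\pi_{23}^*R$. We must show $\overline{\pi_{13}D}\in\mathcal C$. For finite $a\in D$, the set $\overline{D\cap[a]}$ is in the same family. So for $\pi\in\{\pi_{12},\pi_{23}\}$ the set $\overline{\pi(D\cap[a])}$ belongs to $\mathcal C$, and it contains $\pi a$. Put $D_m=D\cap\PP(I_m)^3$. By the diagonal rule, almost all $m$ satisfy
\begin{equation}\label{eq:dense}
T_m\cap\overline{\pi(D\cap[a])}\cap[\pi a]\neq\varnothing\qquad\text{for all finite }a\in D_m\text{ and both }\pi.
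\end{equation}

Fix such an $m$. We claim that each set $D_m\cap\pi^{-1}(U_n\setminus V_n)$ is nowhere dense in $D_m$. It is locally closed, so otherwise it has non-empty interior, and contains $D_m\cap[a]$ for some finite $a\in D_m$. Take $t$ in the set \eqref{eq:dense}. From $\pi a\in U_n$ we get $t\in U_n$, and hence $t\in V_n$. Choose a finite $c\subseteq t$ in $V_n$. Since $[c]$ is a neighbourhood of $t$, there is $d\in D\cap[a]$ with $c\subseteq\pi d$. Then $d\cap I_m\in D_m\cap[a]$ and $\pi(d\cap I_m)\in V_n$, a contradiction. This proves the claim.

The set $D_m$ is closed in the quasi-Polish space $\PP(I_m)^3$, so it is Baire. Therefore the triples $e\in D_m$ with $\pi_{12}e,\pi_{23}e\in T_m$ are dense in $D_m$. Each has $\pi_{13}e\in T_m$.

Now let $c=(c_1,c_3)\in\overline{\pi_{13}D}$ be finite. Then $a=(c_1,\varnothing,c_3)$ lies in $D$, and so in $D_m$ for almost all $m$. For almost all $m$ we can thus find a triple $e$ as above in $[a]$, and then $\pi_{13}e\in T_m\cap\overline{\pi_{13}D}\cap[c]$. So $\overline{\pi_{13}D}\in\mathcal C$.

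\emph{Step 3: the points of $R$.} Let $p=(\hat x,\hat y)$, so that $\overline{\{p\}}=\{q:q\subseteq p\}$. Suppose $x\leq y$, and let $a\subseteq p$ be finite. For almost all $m$ we have $p\cap I_m\in T_m\cap\overline{\{p\}}\cap[a]$. Hence $p$ lies in $R$.

Conversely, suppose $p$ lies in $R$. By the diagonal rule there is a tame $m\ni x,y$ such that every finite $a\subseteq p\cap I_m$ admits $t\in T_m$ with $a\subseteq t\subseteq p\cap I_m$. If $p\cap I_m\in U_n$, choose such an $a$ in $U_n$. Then $t\in U_n$, so $t\in V_n$, so $p\cap I_m\in V_n$. Thus $p\cap I_m\in T_m$, which gives $x\leq y$.

Finally, pull $R$ back to $\loc(S)\times\loc(S)$. The result is transitive, and its points are exactly the pairs $x\leq y$. It contains every $(x,x)$, so it contains the diagonal of the spatial locale $\loc(S)$. It is therefore a localic preorder with $S$ as its ordered space of points.
\end{proof}

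Since order-sober spaces are sober, the two lemmas give the characterisation.

\begin{theorem}\label{thm:fixed}
Let $S$ be an ordered space and $I$ any base of its topology. Then $S$ is order-sober if and only if it is sober and almost all countable subsets of $S\sqcup I$ are tame.
\end{theorem}

\begin{corollary}\label{cor:polish}
A quasi-Polish ordered space is order-sober iff its order is an intersection of $\Pi^0_2$ preorders. For a Polish space these are the $G_\delta$ preorders.
\end{corollary}
\begin{proof}
Take $I$ countable. If $S$ is order-sober and $x\not\leq y$, apply Lemma~\ref{lem:necessary} with $m\supseteq I\cup\{x,y\}$. The restriction of $T_m$ to $S$ is a $\Pi^0_2$ preorder that contains $\leq$ and omits $(x,y)$.

Conversely, $S$ is $\Pi^0_2$ in $\PP(I)$, so every $\Pi^0_2$ preorder on $S$ is a transitive $\Pi^0_2$ relation on $\PP(I)$. Given a countable $m\supseteq I$, choose for each $x\not\leq y$ in $S_m$ such a preorder containing $\leq$ and omitting $(x,y)$. Their intersection shows that $m$ is tame.
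\end{proof}

We record one sufficient and one necessary condition that are easy to apply.

\begin{corollary}\label{cor:constructible}
Let $S$ be sober. Suppose that whenever $x\not\leq y$ there is an upset $A_{xy}$ that contains $x$, omits $y$, and is a finite Boolean combination of open sets. Then $S$ is order-sober.
\end{corollary}
\begin{proof}
Take $I=\Opens S$. Almost all $m$ contain, for each $x\not\leq y$ in $S_m$, the opens $U$ used to build $A_{xy}$. The same Boolean combination of the sets $[\{U\}]$ defines $A'_{xy}\subseteq\PP(I_m)$. Let $T_m$ consist of the $(p,q)$ such that $p\in A'_{xy}$ implies $q\in A'_{xy}$ for all these $x,y$. It is transitive and induces $\leq$ on $S_m$. Writing each implication in conjunctive normal form shows that it is $\Pi^0_2$.
\end{proof}

By (iii) this applies to $\pt(X)$ for every ordered locale $X$, with each $A_{xy}$ open or closed. So all spaces fixed by \eqref{eq:old}, or by the adjunction of Theorem~\ref{thm:largest}, are order-sober.

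\begin{corollary}\label{cor:interlace}
Let $S$ be Polish and order-sober. If $\up x\cap K$ and $\down z\cap K$ are both dense in a non-empty closed set $K$, then $x\leq z$.
\end{corollary}
\begin{proof}
Let $T$ be a $G_\delta$ preorder containing $\leq$. The sets $\{y\in K:xTy\}$ and $\{y\in K:yTz\}$ are dense $G_\delta$ subsets of $K$, so they meet, and $xTz$. Now use Corollary~\ref{cor:polish}.
\end{proof}

\begin{example}
The relation $x-y\in\mathbb Q$ on $\mathbb R$ has open cones but is not order-sober. This reflects the closed subgroup theorem for localic groups \cite{IKPR88}.
\end{example}

\section{Spacetimes as fixed points}\label{sec:spacetimes}

In this section $M$ is a smooth spacetime with its manifold topology, ordered by causality $\caus$. We write $\ll$ for chronology. Fix a complete Riemannian metric $h$, and let $\rho\colon N\to M$ be the bundle of future directed lightlike vectors of $h$-length one. The map $\rho$ is proper. Parametrising null geodesics by $h$-arc length gives a continuous flow $\phi\colon\mathbb R\times N\to N$. Put $\gamma_v(t)=\rho(\phi_tv)$.

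We use three standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item The relation $\ll$ is open in $M\times M$ \cite{Min19}. Also $M$ has open cones \cite[Chapter~3]{Sch24}, so the closure of a downset is a downset.
\item If $p\not\ll q$, every causal curve from $p$ to $q$ is an unbroken null geodesic, up to parametrisation \cite[\S2]{Pen72}.
\item If $p\in\overline{J^-(z)}\setminus J^-(z)$, there is $u\in N_p$ with $\gamma_u[0,\infty)\subseteq\overline{J^-(z)}$ \cite[Theorem~3.20]{Pen72}.
\end{enumerate}
A set $K$ is \emph{achronal} if $p\not\ll q$ for all $p,q\in K$. By (S1) its closure is then achronal too. By (S2) an achronal $K$ has \emph{no corners}: if $w,u\in N_p$ and $\gamma_w(-s),\gamma_u(t)\in K$ for some $s,t>0$, then $w=u$.

\begin{definition}
The geodesic $\gamma_v$ is a \emph{lightlike line} if $\gamma_v(\mathbb R)$ is achronal. It is \emph{recurrent} if $\phi_{t_n}v\to v$ for some $t_n\to+\infty$, and \emph{closed} if $\phi_tv=v$ for some $t>0$.
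\end{definition}

\begin{lemma}\label{lem:locallyclosed}
Suppose that every recurrent lightlike line is closed. If $x\not\caus z$, then $A=J^+(x)\cap\overline{J^-(z)}$ is locally closed.
\end{lemma}
\begin{proof}
The closed set $K=\overline{J^+(x)}\cap\overline{J^-(z)}$ is achronal. Indeed, by (S1) a chronological pair in $K$ could be perturbed to $p\ll q$ with $x\caus p$ and $q\caus z$.

We may assume $A\neq\varnothing$. Since $\overline{J^-(z)}$ is a downset, $x\in A$. By (S2) each point of $A$ has the form $\gamma_v(t)$ with $v\in N_x$ and $t\geq0$, and then $\gamma_v[0,t]\subseteq A$. For $r>0$ put
\[
B_r=\{\phi_tv:v\in N_x,\ t\geq r,\ \gamma_v(t)\in A\},\qquad L=\bigcap_{r>0}\overline{B_r}.
\]
The set $\rho(L)$ is closed and contained in $K$. For $s\geq0$ we have $\phi_{-s}B_{r+s}\subseteq B_r$, so $\phi_{-s}L\subseteq L$.

Moreover $\overline A\subseteq A\cup\rho(L)$. To see this, let points $\gamma_{v_n}(t_n)$ of $A$ converge to $p$, and pass to a subsequence. Either $v_n$ and $t_n$ converge, and $p\in A$; or $t_n\to\infty$ and $\phi_{t_n}v_n$ converges by properness, and $p\in\rho(L)$. So if $A$ is disjoint from $\rho(L)$, then $A=\overline A\setminus\rho(L)$ is locally closed.

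Otherwise there is $w\in L$ whose base point $p=\gamma_v(t)$ lies in $A$. If $t=0$ we take $v=w$. As $p\notin J^-(z)$, (S3) gives $u\in N_p$ whose forward ray lies in $A$. The backward ray of $w$ lies in $K$, which has no corners, so $w=u$. If $t>0$, the same reason gives $\phi_tv=u$. In either case $v=\phi_{-t}w\in L$, and $\gamma_v(\mathbb R)\subseteq K$. So $\gamma_v$ is a lightlike line.

Since $K$ has no corner at $x$, any $v'\in N_x$ with $\gamma_{v'}(t')\in A$ for some $t'>0$ equals $v$. Hence $A=\gamma_v[0,\infty)$ and $B_r=\phi_{[r,\infty)}v$. Now $v\in L$ says that $\gamma_v$ is recurrent. It is therefore closed, and $A$ is compact.
\end{proof}

Recall that $M$ is \emph{weakly distinguishing} if no two distinct points have both the same chronological future and the same chronological past. The last claim of the next lemma parallels a result for compact invariant sets in \cite{Min08}.

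\begin{lemma}\label{lem:recurrent}
Suppose that $\gamma_v$ is a recurrent lightlike line that is not closed. Then there are $x\not\caus z$ and a non-empty closed set $K$ in which both $J^+(x)\cap K$ and $J^-(z)\cap K$ are dense. Moreover, $M$ is not weakly distinguishing.
\end{lemma}
\begin{proof}
Let $L\subseteq N$ be the closure of the orbit of $v$. Then $K=\rho(L)$ is closed and achronal. By recurrence, each tail $\phi_{[r,\infty)}v$ is dense in $L$. For $n\in\mathbb N$ and non-empty relatively open $O\subseteq L$, the open sets $\bigcup_{t\geq n}\phi_tO$ and $\bigcup_{t\geq n}\phi_{-t}O$ each contain such a tail, so they are dense in $L$. Each compact arc $\phi_{[0,n]}v$ misses the tail $\phi_{[n+1,\infty)}v$, because $\gamma_v$ is not closed. These arcs are therefore nowhere dense in $L$.

Let $O$ range over a countable base. Baire's theorem gives $w\in L\setminus\phi_{[0,\infty)}v$ all of whose forward and backward tails are dense in $L$. Put $x=\rho(v)$ and $z=\rho(w)$. Then $J^+(x)\cap K$ and $J^-(z)\cap K$ are dense in $K$. If $x\caus z$, then (S2) and the absence of a corner at $x$ give $z=\gamma_v(t)$ for some $t\geq0$. The absence of a corner at $z$ then gives $w=\phi_tv$, a contradiction.

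Finally, every point $p$ of $\gamma_w$ satisfies $K\subseteq\overline{J^\pm(p)}$, and hence $I^\pm(p)=I^\pm(K)$. So all these points share their future and their past.
\end{proof}

\begin{theorem}\label{thm:spacetimes}
A smooth spacetime is order-sober if and only if every recurrent lightlike line is closed. In particular, every weakly distinguishing spacetime is order-sober.
\end{theorem}
\begin{proof}
Suppose the condition holds, and let $x\not\caus z$. The upset
\[
J^+(x)\cup\bigl(M\setminus\overline{J^-(z)}\bigr)
\]
contains $x$ and omits $z$. By Lemma~\ref{lem:locallyclosed} it is the union of a locally closed set and an open set. So $M$ is order-sober by Corollary~\ref{cor:constructible}. If the condition fails, then Lemma~\ref{lem:recurrent} and Corollary~\ref{cor:interlace} show that $M$ is neither order-sober nor weakly distinguishing.
\end{proof}

\begin{example}
Minkowski space with a point removed is not $T_0$-ordered \cite[\S5.4]{Sch24}, so \eqref{eq:old} alters its causal order. It is weakly distinguishing, so the adjunction of Theorem~\ref{thm:internal} recovers it exactly.
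\end{example}

\begin{example}
The condition can fail. Give $\mathbb R\times(\mathbb R^2/\mathbb Z^2)$, with coordinates $(u,\alpha,\beta)$, the flat metric $-du\,d\alpha+(d\beta-\theta\,d\alpha)^2$, where $\theta$ is irrational. The function $u$ is strictly monotone along timelike curves, so its level tori are achronal. The integral curves of $\partial_\alpha+\theta\partial_\beta$ are recurrent lightlike lines that are not closed.
\end{example}

\section{Future work}
We close with two questions that the results above do not answer.
\begin{itemize}
\item Theorem~\ref{thm:baire} concerns first countable Hausdorff spaces. On which frames in general do all conic orders satisfy $(\bullet)$?
\item Section~\ref{sec:spacetimes} relies on the null geodesic flow. Which spacetimes with merely continuous metric are order-sober?
\end{itemize}

\begin{thebibliography}{IKPR88}
\bibitem[Che20]{Che20} R.~Chen. \emph{Borel and analytic sets in locales}. arXiv:2011.00437, 2020.
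\bibitem[deB13]{deB13} M.~de Brecht. Quasi-Polish spaces. \emph{Ann. Pure Appl. Logic} 164 (2013). arXiv:1108.1445.
\bibitem[Gou26]{Gou26} J.~Goubault-Larrecq. \emph{Stone duality for preordered topological spaces}. arXiv:2601.12932, 2026.
\bibitem[Hec15]{Hec15} R.~Heckmann. Spatiality of countably presentable locales (proved with the Baire category theorem). \emph{Math. Structures Comput. Sci.} 25 (2015).
\bibitem[HS24]{HS24} C.~Heunen and N.~van der Schaaf. Ordered locales. \emph{J. Pure Appl. Algebra} 228 (2024). arXiv:2303.03813.
\bibitem[IKPR88]{IKPR88} J.~Isbell, I.~K\v{r}\'{\i}\v{z}, A.~Pultr and J.~Rosick\'y. Remarks on localic groups. In \emph{Categorical Algebra and its Applications}, Lecture Notes in Math.~1348. Springer, 1988.
\bibitem[Kue77]{Kue77} D.~W.~Kueker. Countable approximations and L\"owenheim--Skolem theorems. \emph{Ann. Math. Logic} 11 (1977).
\bibitem[Min08]{Min08} E.~Minguzzi. Non-imprisonment conditions on spacetime. \emph{J. Math. Phys.} 49 (2008). arXiv:0712.3949.
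\bibitem[Min19]{Min19} E.~Minguzzi. Lorentzian causality theory. \emph{Living Rev. Relativ.} 22 (2019).
\bibitem[Pen72]{Pen72} R.~Penrose. \emph{Techniques of Differential Topology in Relativity}. SIAM, 1972.
\bibitem[PP12]{PP12} J.~Picado and A.~Pultr. \emph{Frames and Locales: Topology without Points}. Birkh\"auser, 2012.
\bibitem[Sch24]{Sch24} N.~van der Schaaf. \emph{Towards Point-Free Spacetimes}. PhD thesis, University of Edinburgh, 2024. arXiv:2406.15406.
\bibitem[Sch26a]{Sch26a} N.~van der Schaaf. \emph{Localic relations with open cones}. arXiv:2605.04038, 2026.
\bibitem[Sch26b]{Sch26b} N.~van der Schaaf. \emph{Localic Esakia duality via conic frames}. arXiv:2608.26084, 2026.
\bibitem[Wyl71]{Wyl71} O.~Wyler. On the categories of general topology and topological algebra. \emph{Arch. Math.} 22 (1971).
\end{thebibliography}

\end{document}
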